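# Optimal convergence and superconvergence of central and standard discontinuous Galerkin methods for nonlinear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discontinuous Galerkin (DG) methods of degree $k$ for smooth solutions of nonlinear symmetrizable hyperbolic systems in any dimension. On periodic meshes with cells of any shape, the central DG method has maximum-norm error $O(h^{k+1})$, and the standard convolution filter raises this to $O(h^{2k+1})$. No special initial data are needed, and Runge–Kutta time stepping is allowed. The same holds for standard DG when no face is characteristic. For meshes that are periodic only away from a set of defects, we prove an $L^2$ bound and show, for every $k$, that it is attained and that no local post-processing improves it. For uniform refinements of an unstructured triangulation this bound has order $k+1-\frac1{4k+4}$.

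## 1. Introduction

### Previous results

**Central DG (CDG).** This method evolves two solutions on overlapping meshes [19]. The optimal $L^2$ order $k+1$ is known for scalar equations on uniform Cartesian meshes. The linear case is due to Liu, Shu and Zhang [17]. Jiao, Jiang, Shu and Zhang [13] treated the nonlinear case under a condition checked for $k\le8$ and $d\le2$.

For linear advection on these meshes, with specially projected initial data, Peng and Wu [20] proved order $k+2$ at special points and order $\min\{2k+1,k+3\}$ for cell averages. They leave nonlinear equations and non-Cartesian meshes open.

**Standard DG.** The general estimate has order $k+\frac12$ [14, 29]. Peterson [21] and Richter [23] gave low-degree examples in which the half order is lost. In several dimensions, order $k+1$ is known for scalar equations on special meshes [6, 9, 18, 22]. On uniformly refined meshes it is known for linear advection with $k=0$ [3]. Bakhvalov and Surnachev [1, 2] studied linear constant-coefficient schemes on periodic meshes.

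**Filtering.** For linear problems, convolution with the Bramble–Schatz (SIAC) kernel [4] gives order $2k+1$ [10]. For nonlinear problems there are negative-norm estimates [12], and order $2k+1$ for cell averages of one-dimensional scalar laws with a fixed wind direction [5].

For the filtered solution of a nonlinear conservation law, the best order we know of is $\frac32k+1$ in $L^2$, due to Meng and Ryan [15, 16]. It holds in one dimension, for scalar laws without sonic points and for symmetric systems with positive definite Jacobian. See also [11, Remark 4.6].

### What is new

- Theorem A gives orders $k+1$ and $2k+1$ in the maximum norm, for nonlinear systems, in all dimensions and degrees, on all periodic meshes. For CDG there is no condition on the wave speeds, so it covers every smooth periodic Euler flow of an ideal gas with positive density and pressure.
- Theorems B and C give the sharp $L^2$ error in terms of the size of the set where periodicity fails.

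Together they answer the question of [20] about non-Cartesian meshes. Superconvergence holds on every periodic mesh, and it fails on general quasi-uniform meshes.

The proof of Theorem A combines three classical ideas: Strang's argument for nonlinear difference schemes [24], initial-layer expansions as in relaxation theory [28], and duality [10]. The explicit projections and correction functions of [7, 17, 20] are replaced by one finite-dimensional cell problem, related to the correctors of [1, 3]. We show that numerical dissipation makes this problem solvable.

Throughout, solutions are smooth, boundary conditions are periodic, integrals are exact, and no limiter is used.

## 2. Setting and results

### The equation

Let $u\in C^\infty(\mathbb T^d\times[0,T];\mathbb R^n)$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, solve
$$\partial_tu=N(u):=-\partial_jf_j(u).$$
Repeated spatial indices are summed. The $f_j$ are smooth on a neighbourhood $\mathcal U$ of the range of $u$. Put $A_j=f_j'$ and $A_\nu=\nu_jA_j$. We assume there is a smooth symmetric positive definite matrix $H(w)$ such that every $H(w)A_j(w)$ is symmetric.

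### The schemes

A mesh is a partition into connected Lipschitz polytopes. Fix $k\ge0$ and let $\mathcal P$ be $\mathbb P^k$ or $\mathbb Q^k$, with values in $\mathbb R^n$.

CDG uses two meshes $\mathcal T_h^1,\mathcal T_h^2$ whose skeletons share no $(d-1)$-dimensional piece. This is the condition for the scheme to be defined. For $a\in\{1,2\}$, $\bar a$ denotes the other index. Standard DG uses one mesh, and then $a=\bar a=1$.

We work with tuples $\varphi=(\varphi^a)$, the inner product $(\varphi,\psi)=\operatorname{avg}_a\int\varphi^a\cdot\psi^a$, and its norm $\|\cdot\|$. An ordinary function is identified with the tuple having equal entries. Let $V_h$ be the space of tuples with $\varphi^a\in\mathcal P$ on each cell of $\mathcal T_h^a$, and let $\Pi$ be the orthogonal projection onto $V_h$. For a fixed $\gamma>0$ set
$$
B(v,\varphi)=\operatorname{avg}_a\sum_{K\in\mathcal T_h^a}\Big[\int_Kf_j(v^{\bar a})\cdot\partial_j\varphi^a-\int_{\partial K}\hat f\cdot\varphi^a+\frac\gamma h\int_K(v^{\bar a}-v^a)\cdot\varphi^a\Big].
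$$
For CDG, $\hat f=\nu_jf_j(v^{\bar a})$, where $\nu$ is the outer normal.

For standard DG, $\hat f=\hat f(v^-,v^+,\nu)$ is a consistent conservative flux, smooth near $v^-=v^+$, where $v^-$ is the inner trace. Put $Q_\nu(w)=(\partial_{v^-}\hat f-\partial_{v^+}\hat f)(w,w,\nu)$. **For standard DG only**, we assume:

**(NC)** For every face normal $\nu$ and every $w$ in the range of $u$, the matrix $A_\nu(w)$ is invertible, and $H(w)Q_\nu(w)z\cdot z>0$ for $z\neq0$.

The Lax–Friedrichs and upwind fluxes satisfy the second condition whenever the first holds.

Define $F_h(v)\in V_h$ by $(F_h(v),\varphi)=B(v,\varphi)$ for $\varphi\in V_h$. The semidiscrete scheme is
$$\partial_tv=F_h(v),\qquad v(0)=\Pi u(0).$$

We also allow an explicit Runge–Kutta method of order $r\ge k+1$ with step $\Delta t=\lambda h$:
$$v_i=v+\Delta t\sum_{l<i}c_{il}F_h(v_l),\qquad v(t+\Delta t)=v+\Delta t\,F_h^\lambda(v),\qquad F_h^\lambda(v):=\sum_ic_iF_h(v_i).$$
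Its stability polynomial $P$ must satisfy, for some integer $i_0\ge1$,
$$\|P(Z)^{i_0}\|\le1\quad\text{for all real matrices with }Z+Z^T\le0\text{ and }\|Z\|\text{ below a fixed threshold}.\tag{1}$$
This holds for the Taylor polynomials of $e^z$ of degree $3$ [27], of degree $4$ with $i_0=2$ [25], and of every degree $\equiv3\pmod 4$ [26].

Such methods exist for every $r$. Indeed, let $y_0=v$ and $y_i=v+\Delta tF_h(y_{i-1})$. Adding a multiple of $y_i-y_{i-1}$, with $i>r$, to a method of order $r$ keeps the order and changes the coefficient of $z^i$ in $P$ at will.

The semidiscrete scheme is the case $\lambda=0$, $r=\infty$. When $\lambda>0$, statements about $v$ refer to times $t\in\Delta t\,\mathbb N_0$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $h$ or $t$.

### Periodic meshes

The meshes are *periodic* if $\mathcal T_h^a=h\mathcal T^a$, where $1/h\in\mathbb N$ and $\mathcal T^a$ is a fixed $\mathbb Z^d$-invariant mesh of $\mathbb R^d$. A period may contain any finite number of cells. Let $Y^a$ be the union of one cell from each translation class.

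Let $\mathcal K$ be a bounded, compactly supported kernel such that
$$\mathcal K*q=q\quad(q\in\mathbb P^{2k}),\qquad\sum_{i\in\mathbb Z^d}\mathcal K(\cdot-i)q(i)=q\quad(q\in\mathbb P^k).\tag{2}$$
The usual SIAC kernel, built from B-splines of order $k+1$, is an example. Write $\mathcal K_h=h^{-d}\mathcal K(\cdot/h)$.

**Theorem A.** *Let the meshes be periodic. There is $\lambda_0>0$ such that, for each fixed $\lambda\in[0,\lambda_0]$ and all small $h$, the numerical solution exists up to time $T$ and satisfies, for each $a$,*
$$\|v^a-u\|_{L^\infty}\lesssim h^{k+1},\qquad\|\mathcal K_h*v^a-u\|_{L^\infty}\lesssim h^{\min\{2k+1,r\}}.$$
*Moreover, the error $e=v-u$ has an expansion to every order $p$:*
$$e^a(x+hy,t)=\sum_{q=k+1}^{p-1}h^q\big[\Psi_q^a(x,t,y)+Z_q^a(x,t/h,y)\big]+O(h^p)\tag{3}$$
*uniformly for $x\in h\mathbb Z^d$ and $y\in Y^a$. The coefficients are independent of $h$ and piecewise polynomial in $y$. The $\Psi_q$ are smooth in $(x,t)$. The $Z_q(x,\theta,y)$ and all their $x$-derivatives decay faster than any power of $\theta$.*

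**Corollary.** *Let $\lambda=0$, $k\ge1$ and $t\in[t_0,T]$, with $t_0>0$ fixed.*

*(a) The leading term $\Psi_{k+1}$ solves the finite linear system (7) below. Thus the points of order $k+2$ are its zeros. For scalar laws on uniform Cartesian meshes with $\mathbb Q^k$ elements, every cell contains such a point. In general, the mean of $e^a$ over $x+hY^a$ is $O(h^{k+2})$.*

*(b) Consider scalar advection with constant velocity. Prescribe any point of $Y^a$, or any cell of $Y^a$. There is a local choice of initial data for which the error at all copies of that point, or the mean error over all copies of that cell, is $O(h^{2k+1})$.*

By (b), the order $k+3$ in [20] is not a limit of the scheme. The next result shows that standard DG, unlike CDG, does need a condition on the wave speeds.

**Proposition.** *Apply semidiscrete standard DG of even degree $k\ge2$ to Burgers' equation with $u(x,0)=\sin2\pi x$. Use a uniform mesh and the Lax–Friedrichs flux with a fixed constant $\alpha>0$. For small $T>0$, $h^{-k-1}\sup_{t\le T}\|e\|_{L^\infty}\to\infty$ as $h\to0$.*

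### Meshes with defects

Now assume only that the meshes have *finite type*. This means that cells have diameter $O(h)$ and that, for each $R$, the cells within distance $Rh$ of a given cell form one of finitely many configurations, up to translation and scaling by $1/h$. Periodic meshes have finite type. The usual inverse, trace and approximation inequalities then hold uniformly.

Let $\Gamma_h\subset\mathbb T^d$ be a closed set of *defects*. On each component of $\{\operatorname{dist}(\cdot,\Gamma_h)>C_0h\}$, we require the meshes to agree with a translate of $h$ times a periodic pattern from a fixed finite list. The patterns may have different lattices. If a component winds around the torus, its periods must belong to the scaled lattice. The choice $\Gamma_h=\mathbb T^d$ is allowed. Put
$$\omega(\delta)=|\{\operatorname{dist}(\cdot,\Gamma_h)\le\delta\}|,\qquad\ell=h^{\frac{2k+1}{2k+2}},\qquad\varepsilon_h=h^{k+1}+h^{k+1/2}\,\omega(\ell)^{1/2}.$$

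**Theorem B.** *Let $\lambda=0$. If the scheme is linear, or if $\varepsilon_h=o(h^{1+d/2})$, then $\sup_{t\le T}\|v-u\|\lesssim\varepsilon_h$ for small $h$.*

For example, take any triangulation of $\mathbb T^2$ and cut each triangle into $h^{-2}$ congruent ones. For CDG, use the barycentric dual as the second mesh. Then $\Gamma_h$ consists of the coarse edges and $\omega(\ell)\lesssim\ell$, so
$$\|v-u\|\lesssim h^{\,k+1-\frac1{4k+4}}.$$
For nonlinear systems this applies when $k\ge2$.

Call $S_h:V_h\to L^2$ a *local post-processor* if, for some fixed $R$,
$$\|S_h\varphi-q\|_{L^2(K)}\lesssim\|\varphi-q\|_{L^2(B_K)}\qquad(K\in\mathcal T_h^1,\ q\in\mathcal P).$$
Here $B_K\supset K$ is the ball of radius $Rh$ about the centroid of $K$. Examples are $\varphi\mapsto\varphi^a$, the SIAC filter, and stable local reconstructions from cell averages or point values that reproduce $\mathcal P$.

**Theorem C.** *Let $k\ge0$, and consider $\partial_tu+\partial_1u=0$ on $\mathbb T^2$ with $u=\sin(2\pi x_2+\pi/4)$. Let $1/h$ and $I$ be powers of two with $1\le I\le1/(4\ell)$. There are meshes as above with $\omega(\ell)=4I\ell$ such that the semidiscrete solution satisfies*
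$$\|S_hv-u\|_{L^2(\mathbb T^2\times(0,T))}\gtrsim\varepsilon_h$$
*for every local post-processor and all small $h$. This holds both for CDG on rectangles and for upwind $\mathbb P^k$ DG on conforming triangulations satisfying (NC).*

Taking $I\simeq1/\ell$ shows that order $k+\frac12$ is sharp for every $k$. Taking $I=1$ gives exactly the order $k+1-\frac1{4k+4}$.

## 3. Stability, consistency and the cell problem

Let $B'$ be the linearization of $B$ in its first argument at $u(t)$. Define $L_h(t)$ on $V_h$ by $(L_h\xi,\varphi)=B'(\xi,\varphi)$, and write $H=H(u)$. Put
$$J(\xi)^2=\|\xi^1-\xi^2\|^2\quad\text{(CDG)},\qquad J(\xi)^2=h\sum_{\text{faces }F}\|\xi^--\xi^+\|_{L^2(F)}^2\quad\text{(DG)}.$$

**Lemma 1.** *(a) We have $\|L_h\|\lesssim h^{-1}$ and $\|L_h(t)-L_h(t')\|\lesssim h^{-1}|t-t'|$. If $v,\tilde v\in V_h$ are within $O(h)$ of $u(t)$ in $L^\infty$, then*
$$\|F_h(v)-F_h(\tilde v)-L_h(v-\tilde v)\|\lesssim\|v-\tilde v\|.$$
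*(b) For $\xi\in V_h$, $(L_h\xi,H\xi)\le C\|\xi\|^2-ch^{-1}J(\xi)^2$. If the coefficients are constant, then $B'(\xi,H\xi)\le-ch^{-1}J(\xi)^2$ for every piecewise smooth $\xi$.*

*Proof.* Part (a) follows from the inverse and trace inequalities. In particular, the derivative of $F_h$ at a function within $O(h)$ of $u$ differs from $L_h$ by $O(h\cdot h^{-1})$.

For (b), we have $(L_h\xi,H\xi)=B'(\xi,\Pi(H\xi))$. Let $H_K$ be a value of $H$ on the cell $K$. Then $(1-\Pi)(H\xi)=(1-\Pi)((H-H_K)\xi)$ on $K$. This function, and $h$ times its gradient, are $O(h\|\xi\|_{L^\infty(K)})$. So $\Pi$ may be dropped at a cost of $O(\|\xi\|^2)$. Derivatives falling on $H$ or on the symmetric matrices $HA_j$ have the same cost.

For CDG, the volume integrands of the two meshes therefore add up to $\partial_j(HA_j\xi^1\cdot\xi^2)$. Apply the divergence theorem on each intersection of a cell of $\mathcal T^1_h$ with a cell of $\mathcal T^2_h$. The result cancels the face terms, and what remains is
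$$-\frac\gamma{2h}\int H(\xi^1-\xi^2)\cdot(\xi^1-\xi^2).$$

For DG, the linearized flux is $\frac12A_\nu(\xi^-+\xi^+)+\frac12Q_\nu(\xi^--\xi^+)$. Its first part cancels the volume terms, and what remains is
$$-\tfrac12\sum_F\int_FHQ_\nu(\xi^--\xi^+)\cdot(\xi^--\xi^+).$$
With constant coefficients there are no error terms. ∎

For a smooth tuple $\varphi$, define
$$(\Lambda_w\varphi)^a=A_j(w)^T\partial_j\varphi^{\bar a}+\frac\gamma h(\varphi^{\bar a}-\varphi^a).$$

**Lemma 2.** *Let $w$ range over a bounded subset of $C^\infty$, with values in a compact subset of $\mathcal U$. If $v\in V_h$ and $\|v-w\|_{L^\infty}\lesssim h^{k+1}$, then $\|F_h(v)-N(w)\|_{L^\infty}\lesssim h^k$. Also, for smooth tuples $\varphi$,*
$$(F_h(v)-N(w),\varphi)=(v-w,\Lambda_w\varphi)+O\big(h^{2k+1}\|\varphi\|_{W^{k+1,1}}\big).\tag{4}$$

*Proof.* For piecewise smooth $\varphi$ we have $B(w,\varphi)=(N(w),\varphi)$. By the trace inequality, $\beta(\varphi):=B(v,\varphi)-B(w,\varphi)$ satisfies
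$$|\beta(\varphi)|\lesssim h^{k}\sum_K\big(\|\varphi\|_{L^1(K)}+h\|\nabla\varphi\|_{L^1(K)}\big).$$
Taking $\varphi\in V_h$ supported in one cell gives the first claim. For smooth $\varphi$,
$$(F_h(v)-N(w),\varphi)=\beta(\varphi)+\beta(\Pi\varphi-\varphi)+(N(w)-\Pi N(w),\Pi\varphi-\varphi).$$
The last two terms fit into the remainder of (4). In $\beta(\varphi)$ the face terms cancel in pairs. Finally, $f_j(v)-f_j(w)=A_j(w)(v-w)+O(h^{2k+2})$. ∎

Let $w_i$ be the Runge–Kutta stages starting from $w$, with $N$ in place of $F_h$. Put $N^\lambda(w)=\sum c_iN(w_i)$. Applying Lemma 2 stage by stage gives
$$\|v_i-w_i\|_{L^\infty}\lesssim h^{k+1},\quad\|F_h^\lambda(v)-N^\lambda(w)\|_{L^\infty}\lesssim h^k,\quad(F_h^\lambda(v)-N^\lambda(w),\psi)=O(h^{k+1})\tag{5}$$
for ordinary smooth functions $\psi$.

We next record two rigidity facts.

**(R1)** *For CDG, if piecewise polynomials $\varphi^1,\varphi^2$ agree on a ball, they are a single polynomial there.*

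Indeed, the common function is locally a polynomial outside the intersection of the two skeletons. That intersection has codimension at least two, so it does not disconnect the ball.

**(R2)** *Let the $A_j$ be constant, with $A_\nu$ invertible. If a polynomial $q$ satisfies $(A_j\partial_j)^iq=0$ on a face with normal $\nu$ for all $i\ge0$, then $q=0$.*

Otherwise write $q=s^iq_1$, where $s$ is the signed distance to the plane of the face and $q_1\not\equiv0$ on that plane. On the plane, $(A_j\partial_j)^iq=i!\,A_\nu^iq_1\not\equiv0$.

Now fix a periodic pattern, with any lattice, at scale $h=1$. Let $E$ be the finite-dimensional space of periodic discrete tuples. Let $m:E\to\mathbb R^n$ be the mean over space and over $a$. Then $E=\mathbb R^n\oplus E_0$, where $E_0=\ker m$.

Let $b_w$ be the linearized form at a constant state $w$, taken on periodic functions and per unit volume. Let $L(w)$ be the corresponding operator on $E$. The form $b_w$ vanishes when either argument is constant. Hence $L(w)$ annihilates $\mathbb R^n$ and maps $E$ into $E_0$.

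**Lemma 3.** *For $w$ in the range of $u$, all eigenvalues of $L(w)|_{E_0}$ have negative real part.*

*Proof.* Suppose $Lz=\mu z$, with $z$ in the complexification of $E_0$ and $\operatorname{Re}\mu\ge0$. Lemma 1(b), applied to the real and imaginary parts, gives $J(z)=0$.

For CDG, (R1) shows that $z$ is a single polynomial. For DG, $z$ has no jumps, so $\mu z=Lz=-A_j\partial_jz$ on each cell. The difference of the polynomials on the two sides of a face then satisfies the hypothesis of (R2). So $z$ is again a single polynomial.

A periodic polynomial with mean zero vanishes. ∎

Put $L_\lambda=(P(\lambda L)-1)/\lambda$ and $L_0=L$. The range of $u$ is compact and $P(z)=1+z+O(z^2)$. We can therefore choose $\lambda_0$ so that
$$\text{the spectral radius of }P(\lambda L(w))|_{E_0}\text{ is less than }1\quad\text{for }0<\lambda\le\lambda_0\tag{6}$$
and all $w$ in this range. In particular, $L_\lambda(w)$ is invertible on $E_0$.

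Let $\pi$ be a homogeneous polynomial of degree $k+1$. Its projection error $\Psi^\circ=\Pi\pi-\pi$ at scale $1$ is periodic, because translates of $\pi$ differ from $\pi$ by elements of $\mathbb P^k$. The *cell problem* is
$$\Psi\in\Psi^\circ+E_0,\qquad b_w(\Psi,\varphi)=0\quad\text{for all }\varphi\in E.\tag{7}$$
By Lemma 3 it has a unique solution, which is linear in $\pi$ and smooth in $w$. The cell problem *at $(x,t)$* is the one with
$$w=u(x,t),\qquad\pi(y)=\sum_{|\alpha|=k+1}\partial^\alpha u(x,t)\,y^\alpha/\alpha!.$$

## 4. The expansion and the maximum-norm estimate

### 4.1 The scheme in cell variables

Let $D=h\partial_t$ if $\lambda=0$, and $DV(t)=(V(t+\lambda h)-V(t))/\lambda$ otherwise. Smooth functions of $t$ are extended smoothly past $T$ when necessary. The scheme reads $Dv=hF_h^\lambda(v)$. The order conditions give
$$Du-hN^\lambda(u)=O(h^{r+1})\quad\text{in }C^\infty,\tag{8}$$
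and the left side is zero if $\lambda=0$.

For a tuple $\varphi$, let $\varphi[x]$ be the tuple $y\mapsto\varphi^a(x+hy)$, $y\in Y^a$. If $v\in V_h$ and $x\in h\mathbb Z^d$, we regard $v[x]$ as an element of $E$ by periodic extension. By scaling and translation invariance, $V(x,t)=v(t)[x]$ solves
$$DV=\mathcal G_h(V),\qquad\mathcal G_h(V)(x)=G\big((V(x+hs))_{s\in S}\big).$$
Here $S\subset\mathbb Z^d$ is finite, and $G$ is independent of $h$ and smooth near the constant states. We use this formula for all $x\in\mathbb T^d$ and all small $h\ge0$.

The map $V\mapsto G(V,\dots,V)$ is the scheme for periodic data. So, for constants $w$ and for $V\in E$ near a constant,
$$G(w,\dots,w)=0,\qquad mG(V,\dots,V)=0,\qquad\sum_s\partial_sG(w,\dots,w)=L_\lambda(w).$$
For a smooth function $V(x)$, the second identity gives
$$\mathcal M_h(V):=h^{-1}m\mathcal G_h(V)=\int_0^1\sum_sm\,\partial_sG\big((V(x+\tau hs'))_{s'}\big)\,(s\cdot\nabla)V(x+\tau hs)\,d\tau.$$
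This expression is smooth up to $h=0$, where it is a first-order differential operator $\mathcal M_0$.

For smooth $w$, let $\mathcal I_hw(x)\in E$ be the cellwise projection of $w[x]$. It is smooth in $(x,h)$, equals $w(x)$ at $h=0$, and equals $(\Pi w)[x]$ at lattice points. By Riemann sums, $(F^\lambda_h(\Pi w),\psi)\to\int\mathcal M_0(w)\cdot\psi$. Comparing with (5), we obtain
$$\mathcal M_0(w)=N(w)\qquad\text{for smooth }\mathcal U\text{-valued }w.\tag{9}$$

### 4.2 Approximate solutions of every order

In this subsection, $O(h^p)$ means $h^p$ times a smooth function of $(x,t,h)$.

The fast time $\theta$ ranges over $[0,\infty)$ if $\lambda=0$, and over $\lambda\mathbb N_0$ otherwise. On functions of $\theta$, $D$ is the derivative or the forward difference quotient with step $\lambda$.

Let $\mathcal S$ be the class of functions $R(x,t,\theta,h)$ that are smooth in $(x,t,h)$, with all these derivatives continuous and uniformly rapidly decreasing in $\theta$. They are evaluated at $t=h\theta$. Taylor's formula then gives
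$$R\in R(x,0,\theta,0)+h\mathcal S.\tag{10}$$

For each $p\ge k+1$ we construct $E$-valued sums
$$V^o=\mathcal I_hu+\sum_{q=k+1}^{p-1}h^qV_q(x,t),\qquad V^{\rm in}=\sum_{q=k+1}^{p-1}h^qZ_q(x,\theta),$$
with $V_q$ smooth, $Z_q\in\mathcal S$ and $V_q(x,0)+Z_q(x,0)=0$. The residual of $V^o+V^{\rm in}$ is the sum of
$$\mathcal R^o=DV^o-\mathcal G_h(V^o),\qquad\mathcal R^{\rm in}=DV^{\rm in}-\big[\mathcal G_h(V^o+V^{\rm in})-\mathcal G_h(V^o)\big].$$
We require
$$\mathcal R^o=O(h^p),\qquad m\mathcal R^o=O(h^{p+1}),\qquad\mathcal R^{\rm in}\in h^p\mathcal S.\tag{11}$$

*The case $p=k+1$.* Here $\mathcal R^{\rm in}=0$. At lattice points, $\mathcal R^o=(\Pi Du-hF_h^\lambda(\Pi u))[x]$. By (5) and (8), the function in parentheses is bounded by $Ch^{k+1}$, and its inner product with any ordinary smooth function is bounded by $Ch^{k+2}$.

Since $\mathcal R^o$ is smooth and the lattice points become dense, its Taylor coefficients in $h$ of order at most $k$ vanish. By Riemann sums, $m$ annihilates the coefficient of order $k+1$. This proves (11).

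*From $p$ to $p+1$.* Using (10), write
$$\mathcal R^o=h^pR+O(h^{p+1}),\qquad h^{-1}m\mathcal R^o=h^p\bar R+O(h^{p+1}),\qquad\mathcal R^{\rm in}\in h^p\tilde R(x,\theta)+h^{p+1}\mathcal S,$$
where $mR=0$. Add the terms $h^pV_p$ and $h^pZ_p$, where $V_p=W+X$ with $W(x,t)\in\mathbb R^n$ and $X(x,t)\in E_0$.

We have $p\ge1$, $V^o=u+O(h)$ and $V^{\rm in}\in h\mathcal S$. Also $h^{-1}m\mathcal R^o=h^{-1}DmV^o-\mathcal M_h(V^o)$. By Taylor's formula, (9) and (10), the three leading coefficients become
$$R-L_\lambda(u)X,\qquad\bar R+\partial_tW+\partial_j(A_j(u)W)-\mathcal M_0'(u)X,\qquad\tilde R+DZ_p-L_\lambda(u(x,0))Z_p.$$
The term $h^pV_p$ does not appear in the third expression because its effect on $\mathcal R^{\rm in}$ carries a factor $V^{\rm in}\in h\mathcal S$. We make all three expressions vanish, in the following order.

1. Set $X=L_\lambda(u)^{-1}R\in E_0$.
2. Solve the $E_0$-component of the third equation with initial value $-X(x,0)$. By Lemma 3 and (6), the propagator and its $x$-derivatives decay exponentially. Duhamel's formula shows that the solution lies in $\mathcal S$.
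3. The mean of the third equation is $D(mZ_p)=-m\tilde R$. Take $mZ_p=\int_\theta^\infty m\tilde R$, or $mZ_p=\lambda\sum_{\theta'\ge\theta}m\tilde R$ if $\lambda>0$. This lies in $\mathcal S$.
4. The second equation is a linear symmetrizable hyperbolic system for $W$ with smooth coefficients and source. Solve it on $[0,T]$ with $W(x,0)=-mZ_p(x,0)$.

This proves (11) for $p+1$.

### 4.3 Convergence

Fix $p>2+d/2$. Define $\tilde v\in V_h$ by $\tilde v(t)[x]=V^o+V^{\rm in}$ at lattice points, with $\theta=t/h$. Then
$$\tilde v(0)=\Pi u(0),\qquad\|\tilde v-u\|_{L^\infty}\lesssim h^{k+1},\qquad\|D\tilde v-hF_h^\lambda(\tilde v)\|_{L^\infty}\lesssim h^p.$$
Put $\xi=v-\tilde v$. We estimate it for as long as $\|\xi\|_{L^\infty}\le h$.

If $\lambda=0$, Lemma 1 gives $\frac d{dt}(\xi,H\xi)\lesssim\|\xi\|^2+h^{2p-2}$.

If $\lambda>0$, all stages of $v$ and $\tilde v$ are within $O(h)$ of $u(t)$. This is because the proof of Lemma 2 bounds $F_h$ in $L^\infty$ on functions within $O(h)$ of $u(t)$. By Lemma 1(a), in $L^2$,
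$$\xi(t+\Delta t)=P(\Delta tL_h(t))\xi(t)+\Delta t\,O(\|\xi(t)\|+h^{p-1}).$$
Over a block of $i_0$ steps starting at $t'$, we may replace $L_h(t)$ by $L_h(t')-C$ with an error of the same form. For a suitable $C$, this operator is dissipative in the inner product $(\cdot,H(u(t'))\cdot)$. After decreasing $\lambda_0$, independently of $p$, condition (1) applies. The weighted norm changes by a factor $1+O(\Delta t)$ from one block to the next.

In both cases Grönwall's inequality gives $\|\xi\|\lesssim h^{p-1}$. Hence $\|\xi\|_{L^\infty}\lesssim h^{p-1-d/2}=o(h)$. By continuity, or by induction on the time step, the estimate holds up to $T$.

The number $p$ is arbitrary, and the coefficients $V_q,Z_q$ do not depend on it. Expanding $\mathcal I_hu(x)-u[x]$ in powers of $h$ now proves (3), and in particular $\|e\|_{L^\infty}\lesssim h^{k+1}$.

## 5. The filtered solution

Put $\sigma=\min\{2k+1,r\}$.

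**Lemma 4.** *We have $|(e(t),\varphi)|\lesssim h^\sigma$, uniformly for tuples $\varphi$ in bounded subsets of $C^\infty$.*

*Proof.* The bound holds with exponent $k+1$. We assume it with an integer exponent $q<\sigma$ and prove it with $q+1$. Initially,
$$(e(0),\varphi)=(\Pi u-u,\varphi-\Pi\varphi)=O(h^{2k+2}).$$
Let $e_i=v_i-w_i$, where the stages $w_i$ start from $u(t)$. By (4), (5) and (8),
$$(e_i,\varphi)=(e,\varphi)+\lambda\sum_{l<i}c_{il}(e_l,h\Lambda_{w_l}\varphi)+O(h^{2k+2}),$$
$$(De,\varphi)=\sum_ic_i(e_i,h\Lambda_{w_i}\varphi)+O(h^{\sigma+1}).$$
The operators $h\Lambda_{w_i}$ preserve bounded subsets of $C^\infty$. So the $e_i$ also satisfy the bound with exponent $q$. It suffices to treat two kinds of test tuple.

First let $\varphi=(\psi,-\psi)$, which occurs only for CDG. Then $h\Lambda_{w_i}\varphi=-2\gamma\varphi+O(h)$ in $C^\infty$. Consequently
$$D(e,\varphi)=\mu\,(e,\varphi)+O(h^{q+1}),$$
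where $\mu=-2\gamma$ if $\lambda=0$, and $1+\lambda\mu=P(-2\gamma\lambda)$ otherwise. For small $\lambda_0$ this scalar equation is exponentially stable. Hence $(e,\varphi)=O(h^{q+1})$.

Next let $\varphi=\psi$ be an ordinary function. Then $\Lambda_{w_i}\psi=A_j(u)^T\partial_j\psi+O(h)$ in $C^\infty$, and the two displayed identities give
$$(De,\psi)=h\,(e,A_j(u)^T\partial_j\psi)+O(h^{q+2}).$$
Now let $\psi$ solve $\partial_t\psi+A_j(u)^T\partial_j\psi=0$ backward from the given test function at the given time. This system is symmetrized by $H^{-1}$, so $\psi$ stays bounded in $C^\infty$. Since $D\psi=h\partial_t\psi+O(h^2)$, we obtain $D[(e,\psi)]=O(h^{q+2})$. Integrating or summing in time gives $(e,\psi)=O(h^{q+1})$. ∎

The expansion turns this weak estimate into a pointwise one. Let $\mathbf e(x,y)$ be the sum in (3) with $p=2k+1$. All its $x$-derivatives are $O(h^{k+1})$. Apply Taylor's formula of degree $k$ about $z-hy$, and then (2):
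$$
\begin{aligned}
\mathcal K_h*e^a(z)&=\int_{Y^a}\sum_{i\in\mathbb Z^d}\mathcal K(z/h-y-i)\,\mathbf e(hi,y)\,dy+O(h^{2k+1})\\
&=\int_{Y^a}\mathbf e(z-hy,y)\,dy+O(h^{2k+1})\\
&=\sum_{q=k+1}^{2k}h^q\big[\bar\Psi_q(z,t)+\bar Z_q(z,t/h)\big]+O(h^{2k+1}).
\end{aligned}
$$
Here
$$\bar\Psi_q=\sum_{|\alpha|\le q-k-1}\int_{Y^a}\frac{(-y)^\alpha}{\alpha!}\,\partial_x^\alpha\Psi^a_{q-|\alpha|}\,dy,\tag{12}$$
and $\bar Z_q$ is defined in the same way.

By Lemma 4, the integral of $\mathcal K_h*e^a$ against any smooth function is $O(h^\sigma)$. We claim that
$$\bar\Psi_q=\bar Z_q=0\qquad(q<\sigma).\tag{13}$$
Suppose this is known below $q$. Test the expansion against a smooth function and divide by $h^q$. First let $h\to0$ with times tending to a fixed $t>0$. The layer term disappears, so $\bar\Psi_q(\cdot,t)=0$. By continuity this also holds at $t=0$. Then let $h\to0$ with $t=h\theta$, which gives $\bar Z_q(\cdot,\theta)=0$.

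Thus $\|\mathcal K_h*e^a\|_{L^\infty}\lesssim h^\sigma$. Since $\mathcal K_h*u-u=O(h^{2k+1})$, Theorem A is proved. ∎

## 6. The leading term

In this section $\lambda=0$. The next lemma does not use (NC).

**Lemma 5.** *Suppose $\sup_t\|e\|_{L^\infty}\lesssim h^{k+1}$ along a sequence $h\to0$. Extend $h^{-k-1}e(t)[x]$ to a piecewise constant function of $x$. Then any weak-$*$ limit $\Psi(x,t)$ lies in $\Psi^\circ+E$ and satisfies $b_{u(x,t)}(\Psi,\varphi)=0$ for all $\varphi\in E$, almost everywhere.*

*Proof.* We have $h^{-k-1}e[x]=\Psi^\circ+h^{-k-1}(v-\Pi u)[x]+O(h)$. This gives the first claim, and also convergence of traces, since $E$ is finite-dimensional.

Given $\chi\in C_c^\infty(\mathbb T^d\times(0,T))$, define $\varphi_h\in V_h$ by $\varphi_h[x]=\chi(x,t)\varphi$. The error equation gives
$$-h^{-k}\int(e,\partial_t\varphi_h)\,dt=h^{-k}\int\big[B(v,\varphi_h)-B(u,\varphi_h)\big]dt.$$
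The left side is $O(h)$. On the right, linearizing and freezing the coefficients in each period costs $O(h)$. Shifts of $x$ by $O(h)$ do not change weak limits. So the right side tends to $\iint\chi\,b_u(\Psi,\varphi)\,dx\,dt$. ∎

**Proof of the Corollary.** (a) Since $k+1<2k+1$, (13) shows that $\Psi_{k+1}^a$ and $Z^a_{k+1}$ have mean zero over $Y^a$. This gives the claim about means. By Lemma 5, $\Psi_{k+1}$ solves (7).

In the scalar Cartesian $\mathbb Q^k$ case, $\pi\equiv\sum_j\pi_jy_j^{k+1}$ modulo $\mathbb Q^k$. Let $\psi_j$ solve the one-dimensional cell problem for $y^{k+1}$ in direction $j$. Then $\sum_j\pi_j\psi_j(y_j)$ solves (7), because the transverse terms vanish on integration by parts. Each $\psi_j^a$ has mean zero; for CDG, test with $(1,-1)$ to see that its two means agree. So each $\psi_j^a$ has a zero, and these zeros are the coordinates of a zero of $\Psi^a_{k+1}$.

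(b) We claim that $\Psi_q=C_q(y,\nabla)u$ for $q\le2k$, where $C_q$ is a differential operator whose coefficients depend only on $y$. Indeed, step 1 of §4.2 expresses the $E_0$-part of $V_q$ through derivatives of $u$ and of earlier terms. Equations (12) and (13) do the same for its mean. The equation converts time derivatives to space derivatives, and the claim follows by induction.

Let $\mu$ be the prescribed point evaluation or cell average. Since $\mu(1)=1$, we can choose constant-coefficient operators $c_q(\nabla)$ successively so that $g=\sum_{q=k+1}^{2k}h^qc_q(\nabla)u$ satisfies
$$\mu(g[x])=\sum_{q=k+1}^{2k}h^q\mu(\Psi_q)+O(h^{2k+1}).$$
Start the scheme from $\Pi(u-g)(0)$. The function $g$ solves the equation, and by linearity and Theorem A its numerical error is $O(h^{2k+2})$. So the new numerical solution differs from $u$ by $e-g+O(h^{2k+2})$. By (3), $\mu((e-g)[x])=O(h^{2k+1})$ for $t\ge t_0$. ∎

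**Proof of the Proposition.** If the claim fails, Lemma 5 gives a bounded limit $\Psi$. Subtract its mean over the cell $(0,1)$. With $w=u(x,t)$, it satisfies
$$w\int_0^1\Psi\varphi'=\hat F\,(\varphi(1)-\varphi(0))\quad(\varphi\in\mathbb P^k),\qquad\hat F=\tfrac w2\big(\Psi(1)+\Psi(0)\big)+\tfrac\alpha2\big(\Psi(1)-\Psi(0)\big).$$
Taking $\varphi=y$ gives $\hat F=0$. Where $w\ne0$, it follows that $\Psi\perp\mathbb P^{k-1}$. Hence $\Psi=c\,\mathsf L_{k+1}+c'\mathsf L_k$, with Legendre polynomials normalized by $\mathsf L_i(1)=1$. Here $c$ is a fixed nonzero multiple of $\partial_x^{k+1}u$.

For even $k$, the equation $\hat F=0$ reads $wc'+\alpha c=0$. But $u(0,t)=0$, while $\partial_xu(0,t)$ and $\partial_x^{k+1}u(0,t)$ are nonzero for small $t$. So $c'$ is not essentially bounded near $x=0$, a contradiction. ∎

## 7. Proof of Theorem B

For CDG put $J_*=J$. For DG put
$$J_*(\varphi)^2=\sum_F\|\varphi^--\varphi^+\|^2_{L^2(K^-\cup K^+)},$$
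where $K^\pm$ are the cells adjacent to $F$, and the polynomials $\varphi^\pm$ are extended to both cells. Thus $J_*$ measures the jumps of all derivatives.

**Lemma 6.** *For $\varphi\in V_h$ and any local post-processor, $\|S_h\varphi-\varphi\|\lesssim J_*(\varphi)$. Also,*
$$\sum_K\inf_{q\in\mathcal P}\|\varphi-q\|^2_{L^2(B_K)}\lesssim J_*(\varphi)^2,\tag{14}$$
*and there is an ordinary smooth function $\Phi$ with*
$$\|\Phi\|\lesssim\|\varphi\|,\qquad\|\varphi-\Phi\|+h^{k+1}\|\nabla^{k+1}\Phi\|\lesssim J_*(\varphi).$$

*Proof.* Consider the part of $J_*$ coming from $B_K$, or from the faces meeting $B_K$. It vanishes only if $\varphi$ is a single element of $\mathcal P$ on $B_K$; for CDG this is (R1). Finite dimensionality and finite type give (14). The claim about $S_h$ follows from (14).

Take $\Phi=\kappa_h*\varphi^1$, where $\kappa\in C_c^\infty$ reproduces $\mathbb Q^k$. Subtracting the local polynomials in (14) bounds $\varphi-\Phi$ and the pure derivatives $h^{k+1}\partial_j^{k+1}\Phi$. Plancherel's theorem then bounds the mixed derivatives. ∎

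**Lemma 7.** *If $\partial_t\xi=L_h\xi+g$ in $V_h$ and $t\ge h$, then*
$$\int_0^tJ_*(\xi)^2\lesssim\int_0^t\big(J(\xi)^2+h^2\|\xi\|^2+h^2\|g\|^2\big).$$

*Proof.* Only DG needs an argument. Fix a face $F$ and a time interval of length $h$. Rescale space and time by $h$, and freeze the $A_j$. Integration by parts in $K^\pm$ shows that the polynomial $q=\xi^--\xi^+$ satisfies
$$\partial_\theta q=-A_j\partial_jq+\tilde g\quad\text{in }\mathcal P.$$
The source $\tilde g$ is bounded by the jumps of $\xi$ on $\partial K^\pm$ and by $h\xi$ and $hg$ on $K^\pm$.

By (R2), a homogeneous solution whose trace on $F$ vanishes for $0\le\theta\le1$ is zero. Finite dimensionality and Duhamel's formula therefore give
$$\int_0^1|q|^2\lesssim\int_0^1\big(\|q\|^2_{L^2(F)}+|\tilde g|^2\big).$$
The constant is uniform, by finite type and compactness of the range of $u$. Sum over the faces and over intervals covering $[0,t]$ with overlap at most two. ∎

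**Lemma 8.** *Let $C_1h\le\delta\le1$, with $C_1$ large. There is $\tilde v(t)\in V_h$ with $\|\tilde v-u\|_{L^\infty}\lesssim h^{k+1}$ whose residual $\rho=\partial_t\tilde v-F_h(\tilde v)$ satisfies*
$$\|\rho\|\lesssim h^{k+1}+h^k\omega(\delta)^{1/2},$$
$$|(\rho,\varphi)|\lesssim h^{k+1}\|\varphi\|+h^k\omega(\delta)^{1/2}\Big(J_*(\varphi)+(h/\delta)^{k+1}\|\varphi\|\Big)\qquad(\varphi\in V_h).\tag{15}$$
*The constants do not depend on $\delta$.*

*Proof.* Let $\Omega_s=\{\operatorname{dist}(\cdot,\Gamma_h)\le s\}$. A covering argument gives $|\Omega_{4\delta}|\lesssim\omega(\delta)$. Choose cutoffs $\chi,\chi_1$ whose derivatives of order $i$ are $O(\delta^{-i})$, such that:

- $\chi=0$ on $\Omega_\delta$, and $\chi=1$ outside $\Omega_{2\delta}$;
- $\chi_1=1$ on $\Omega_{3\delta}$, and $\chi_1=0$ outside $\Omega_{4\delta}$.

In each periodic region, write the solution of the cell problem at $(x,t)$ as $\Psi=\Psi^\circ+X(x,t,\cdot)$. Suppressing the translation of the pattern, set
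$$\tilde v=\Pi\big(u+h^{k+1}\chi(x)X(x,t,x/h)\big),\qquad\eta=\tilde v-u.$$
Both $\eta$ and $\partial_t\eta$ are $O(h^{k+1})$ in $L^\infty$.

*Pointwise bounds.* For $\varphi\in V_h$,
$$(\rho,\varphi)=(\partial_t\eta,\varphi)-B(\tilde v,\varphi)+B(u,\varphi).$$
As in Lemma 2, $|\rho|\lesssim h^k$ everywhere. Within distance $O(h)$ of a point $x_0\notin\Omega_{3\delta}$, we have
$$\eta=h^{k+1}\Psi(x_0,t,\cdot/h)+O(h^{k+2}).\tag{16}$$
Take $\varphi$ supported in a cell near $x_0$, and linearize $B$ at the constant $u(x_0,t)$. The leading term vanishes by (7), applied to the periodic extension of $\varphi$. Hence $|\rho|\lesssim h^{k+1}$ outside $\Omega_{3\delta}$. This proves the bound on $\|\rho\|$.

*A weak bound.* For ordinary smooth $\psi$, we claim that
$$|(\eta,\psi)|+|(\partial_t\eta,\psi)|\lesssim h^{2k+1}\sum_{i\le k}\delta^{i-k}\|\nabla^i\psi\|_{L^1}.$$
We have $\|\psi-\Pi\psi\|_{L^1}\lesssim h^k\|\nabla^k\psi\|_{L^1}$. By orthogonality, this handles $\Pi u-u$ and lets us remove $\Pi$ from the corrector.

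Next expand $X$ in a basis of $E_0$, with smooth coefficients. After averaging over $a$, each basis element is a bounded periodic function with mean zero. It is therefore a $k$-fold divergence of bounded periodic functions. Integrating by parts $k$ times gains $h^k$ and proves the claim.

Combining the claim with (4) gives
$$|(\rho,\psi)|\lesssim h^{2k+1}\sum_{i\le k+1}\delta^{i-k-1}\|\nabla^i\psi\|_{L^1}.\tag{17}$$

*Conclusion.* Take $\Phi$ from Lemma 6 and write $\varphi=(\varphi-\chi_1\Phi)+\chi_1\Phi$. The pointwise bounds give
$$|(\rho,\varphi-\chi_1\Phi)|\lesssim h^k\omega(\delta)^{1/2}J_*(\varphi)+h^{k+1}\|\varphi\|.$$
By (17), the Cauchy–Schwarz inequality on $\Omega_{4\delta}$, and interpolation,
$$|(\rho,\chi_1\Phi)|\lesssim h^{2k+1}\omega(\delta)^{1/2}\big(\delta^{-k-1}\|\Phi\|+\|\nabla^{k+1}\Phi\|\big).$$
Lemma 6 now gives (15). ∎

**Proof of Theorem B.** Take $\delta=\ell$, so that $(h/\delta)^{k+1}=h^{1/2}$. Put $\xi=v-\tilde v$, so that $\|\xi(0)\|_{L^\infty}\lesssim h^{k+1}$. As long as $\|\xi\|_{L^\infty}\le h$, and always if the scheme is linear,
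$$\partial_t\xi=L_h\xi-\rho+O(\|\xi\|)\quad\text{in }L^2.$$
For $t\le h$ this gives $\|\xi\|\lesssim h^{k+1}$ directly.

For $t\ge h$, test with $\Pi(H\xi)$. Freezing $H$ locally shows that $J_*(\Pi(H\xi))\lesssim J_*(\xi)+h\|\xi\|$. Lemma 1 and (15) give
$$\|\xi(t)\|^2+\frac1h\int_0^tJ(\xi)^2\lesssim h^{2k+2}+\int_0^t\Big[\|\xi\|^2+\varepsilon_h\big(\|\xi\|+h^{-1/2}J_*(\xi)\big)\Big].$$
Since $h\|\rho\|^2\lesssim\varepsilon_h^2$, Lemma 7 lets us replace $J$ by $J_*$ on the left, after adding $\varepsilon_h^2$ on the right. Young's and Grönwall's inequalities give $\|\xi\|\lesssim\varepsilon_h$.

In the nonlinear case, $\|\xi\|_{L^\infty}\lesssim h^{-d/2}\varepsilon_h=o(h)$, so the estimate continues up to $T$. ∎

## 8. Proof of Theorem C

As in [21, 23], the meshes are layered along the flow. The loss of accuracy comes from a jump in the numerical dissipation between neighbouring layers.

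**The meshes.** Divide the $x_2$-circle at the points $z_i=i/(2I)$. Mesh the resulting $2I$ intervals with spacings $h$ and $2h$ alternately. Call these nodes primal, and call their midpoints dual.

- For CDG, take the products of these two meshes with the uniform primal and dual meshes of spacing $h$ in $x_1$.
- For DG, place primal and dual nodes alternately on the vertical lines $x_1\in h\mathbb Z$. Triangulate each vertical strip by the zigzag through its interlacing nodes. No edge is horizontal, so (NC) holds.

Take $\Gamma_h=\bigcup_i\{x_2=z_i\}$ and write $\omega=\omega(\ell)=4I\ell$. Then $\varepsilon_h\simeq h^{k+1/2}\omega^{1/2}$ and $h^{k+1}=o(\varepsilon_h)$.

Write $u=U(x_2)$. The form $B$ is now bilinear. It vanishes if either argument is an ordinary smooth function of $x_2$ alone.

**The dissipation coefficient.** For each of the two patterns, let $\Psi$ solve (7) with $\pi=y_2^{k+1}/(k+1)!$. Put
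$$\mathsf a=-b(\Psi,\Psi^\circ)=-b(\Psi,\Psi)\ge0.$$
Suppose $\mathsf a=0$. Then $J(\Psi)=0$ by Lemma 1(b). For CDG, (R1) shows that $\pi+\Psi$ is a single element of $\mathcal P$. For DG, (7) then says that $\partial_1\Psi\in E$ is orthogonal to $E$. So $\partial_1\Psi=0$, and (R2) gives the same conclusion. This is impossible, since $\Psi$ is bounded and $\pi\notin\mathcal P$. Hence $\mathsf a>0$.

Both schemes are invariant under stretching in $x_2$. Doubling the spacing replaces $\Psi$ by $2^{k+1}\Psi(y_1,y_2/2)$, and so multiplies $\mathsf a$ by $4^{k+1}$. Thus the piecewise constant function $\mathsf a(x_2)$ has a jump of fixed nonzero size at every $z_i$.

**A test function.** Apply Lemma 8 with $\delta=\vartheta\ell$, where $\vartheta\in(0,\frac1{12})$ will be fixed later. Until then, constants are independent of $\vartheta$, provided $h$ is small. The functions $\tilde v$, $\eta$ and $\rho$ do not depend on time.

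Choose $g\in C_c^\infty(-1,1)$ with $g(s)=s^k/k!$ for $|s|\le\frac12$. Set
$$\Phi(x_2)=\sum_i\beta_i\,g\Big(\frac{x_2-z_i}\ell\Big),\qquad\beta_i=\operatorname{sign}\big(\mathsf a(z_i^-)-\mathsf a(z_i^+)\big)\,U^{(k+1)}(z_i).$$
Put $\varphi=\Pi\Phi$ and $\zeta=\varphi-\Phi$. Then $\|\varphi\|\lesssim\omega^{1/2}$ and $(\rho,\varphi)=-B(\eta,\zeta)$.

The support of $\zeta$ has measure $O(\omega)$ and lies at distance at least $\ell/2-O(h)$ from $\Gamma_h$. There, by (16) and Taylor's formula,
$$\eta=h^{k+1}U^{(k+1)}\Psi(\cdot/h)+O(h^{k+2}),\qquad\zeta=h^{k+1}\Phi^{(k+1)}\Psi^\circ(\cdot/h)+O((h/\ell)^{k+2}).$$
The second remainder bound also holds after applying $h\nabla$ in each cell. Summing over periods gives
$$(\rho,\varphi)=h^{2k+1}\int_0^1\mathsf a\,U^{(k+1)}\Phi^{(k+1)}\,dx_2+o(h^{k+1/2}\omega).$$
Since $\int_{-1}^0g^{(k+1)}=1=-\int_0^1g^{(k+1)}$, the integral equals
$$\ell^{-k}\sum_i|\mathsf a(z_i^-)-\mathsf a(z_i^+)|\,|U^{(k+1)}(z_i)|^2+O(I\ell^{1-k}).$$
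We have $\sum_i|U^{(k+1)}(z_i)|^2=(2\pi)^{2k+2}I$ and $h^{2k+1}\ell^{-k}=h^{k+1/2}\ell$. Therefore
$$(\rho,\varphi)\gtrsim h^{k+1/2}\omega\simeq\varepsilon_h\,\omega^{1/2}.\tag{18}$$

**The lower bound.** Put $\xi=v-\tilde v$, so that $\partial_t\xi=L_h\xi-\rho$. Define
$$\Xi^2=\int_0^T\|\xi\|^2,\qquad\Theta^2=\frac1h\int_0^TJ_*(\xi)^2.$$
Let $\zeta_K$ be the restriction of $\zeta$ to one cell. For $q\in\mathcal P$ we have $B(q,\zeta_K)=-(\partial_1q,\zeta_K)=0$. Subtracting the local polynomials in (14), and using $|\zeta|+h|\nabla\zeta|\lesssim h^{1/2}$, we get
$$|B(\xi,\varphi)|=|B(\xi,\zeta)|\lesssim\omega^{1/2}h^{-1/2}J_*(\xi).$$
Now integrate $(\rho,\varphi)=B(\xi,\varphi)-\frac d{dt}(\xi,\varphi)$ against a fixed nonnegative bump function in $(0,T)$. By (18),
$$\Xi+\Theta\gtrsim\varepsilon_h.\tag{19}$$

For an upper bound on $\Theta$, test the equation for $\xi$ with $\xi$. Use Lemma 1(b), Lemma 7, and Lemma 8 with $\omega(\delta)=\vartheta\omega$. After Young's inequality,
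$$\Theta^2\lesssim h^{2k+2}+\vartheta\,\varepsilon_h^2+\vartheta^{-2k-2}\,\Xi^2.\tag{20}$$
Fix $\vartheta$ small enough. Then (19) and (20) give $\Xi\gtrsim\varepsilon_h$ and $\Theta\lesssim\Xi$.

Finally, $J_*(\tilde v)\lesssim h^{k+1}$, as one sees by subtracting local Taylor polynomials of $u$. By Lemma 6,
$$\|S_hv-u\|_{L^2(\mathbb T^2\times(0,T))}\ge\Xi-Ch^{1/2}\Theta-Ch^{k+1}\gtrsim\varepsilon_h.\qquad∎$$
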